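# Does the universality class of percolation in clustered networks survive partial closure and link dilution?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closing the triads of a treelike backbone produces random graphs with strong clustering and overlapping loops. Percolation on these graphs has been solved for site dilution with every triad closed. Here we solve site, bond and mixed percolation for an arbitrary closure probability $f$. The cluster size distribution follows from six equations, and the threshold from a $5\times5$ matrix. When the backbone has a finite branching factor, we prove that its critical behaviour persists for every $f$ and for both kinds of dilution. The failure of heterogeneous mean-field theory therefore occurs however few triads are closed. For backbone degree exponents $2<\gamma_d<3$, site and bond percolation separate. Bond percolation falls in a new class, with $\beta=\gamma_d-2<1$ and a mean cluster size whose exponent has a kink at $\gamma_d=2+\sqrt{2/3}$.

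## I. Introduction

Percolation describes the onset of long-range connectivity when nodes or links are retained at random, and it underlies much of the theory of network robustness and epidemic spreading [1,2]. Near the threshold its observables follow power laws, whose exponents sort networks into universality classes. For uncorrelated, locally treelike graphs, the tail of the degree distribution fixes the class [3,4]. This is the heterogeneous mean-field (hMF) prediction.

Real networks contain many short loops. Most solvable models with loops are built from motifs that meet at single nodes [5–7]. Static triadic closure (STC) graphs [8], in which each triad of a backbone is closed with probability $f$, have overlapping loops instead. Cirigliano [9] solved site percolation at $f=1$ by a mapping onto extended-range percolation [10], and found exponents different from the hMF ones. That mapping needs every closure link to be present. It is lost when $f<1$, and also when links are diluted, as in an epidemic.

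Later work has determined the degree correlations of STC graphs [11] and their local limit [12], and has rederived the $f=1$ solution in a hypergraph formalism [13]. Two studies of other graphs are close to ours. Špakulová [14] computed thresholds of deterministic treelike graphs by recording the connections across finite cutsets in a multitype branching process, an idea that we use. Ménard and Sénizergues [15] found the bond threshold of a random tree in which each node is also linked to its grandparent. Their graph lacks the links between siblings that create dense groups around hubs. To our knowledge, percolation on STC graphs has not been solved for $f<1$ or with link dilution.

Here we solve both cases. We prove that the exponents of Ref. [9] hold for every $f>0$, and that in sparse networks they also govern bond percolation. In the most heterogeneous networks, bond percolation has different exponents, which we derive. The proofs of the threshold criterion and of the exponents are in the Supplementary Material (SM).

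## II. Partially closed STC random graphs

The backbone $\mathcal G_0$ is an uncorrelated random graph with degree distribution $p_k$ and finite mean degree. As in Ref. [9], we work in the infinite-size limit. The backbone is then a tree whose root has $k$ children with probability $p_k$, and whose other nodes have $r$ children with probability $q_r=(r+1)p_{r+1}/\langle k\rangle$. The generating functions of these laws are $g_0$ and $g_1$. We assume that the branching factor $b=g_1'(1)$ satisfies $1<b\le\infty$.

The graph $\mathcal G_f$ is obtained by linking each pair of nodes at distance two with probability $f$. We call the new links *closure links*, and the common neighbour of the pair their *middle*. The degree $K$ in $\mathcal G_f$ has generating function

$$G_0(z)=g_0\big(z\,g_1(1-f+fz)\big).\tag{1}$$

We write $x\lesssim y$ if $x/y$ is bounded, and $x\asymp y$ if also $y\lesssim x$. A power-law backbone has $p_k\asymp k^{-\gamma_d}$ for large $k$. Since $K$ contains a thinned sum of excess degrees, its exponent is $\widetilde\gamma_d=\gamma_d-1$ for every $f>0$.

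Each node is active with probability $\phi$, and each link of $\mathcal G_f$ is kept with probability $a$. A backbone link is thus open with probability $a$, and a pair at distance two carries an open link with probability

$$c=fa.$$

Site percolation is $a=1$ and bond percolation is $\phi=1$. We put $\bar\phi=1-\phi$ and $\bar a=1-a$.

Let $\mathcal C$ be the cluster of the root, given that the root is active, and let $H_0(z)=\sum_{s<\infty}\Pr(|\mathcal C|=s)z^s$. The order parameter and the mean size of finite clusters are

$$P^\infty=\phi\,[1-H_0(1)],\qquad \langle s\rangle=H_0'(1)/H_0(1).\tag{2}$$

## III. Two-terminal branches and STC graphs

Let $v$ be a child of $u$. The *branch* $(u,v)$ has as nodes $u$, $v$ and the descendants of $v$. It contains the backbone links between them, and the closure links whose middle is $v$ or a descendant of $v$. It meets the rest of the graph only at its terminals $u$ and $v$.

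A branch splits into the link $uv$, the branches $(v,w)$ of the children $w$ of $v$, and the closure links with middle $v$. The open links of the last kind form an Erdős–Rényi graph with link probability $c$ on the active neighbours of $v$. We call it the *star* of $v$.

Mark each active node with probability $h=1-z$. A terminal *escapes* if its cluster within the branch is infinite or contains a marked node other than $u$. A branch is *tied* if its terminals are active and connected within it. We need six probabilities:

| | active terminals | event |
|---|---|---|
| $H_1$ | $v$ only | $v$ does not escape |
| $H_2$ | $u$ only | $u$ does not escape |
| $A$ | both | neither escapes |
| $S$ | both | untied, and neither escapes |
| $X$ | both | untied, and $u$ does not escape |
| $Y$ | both | untied, and $v$ does not escape |

Suppose that $v$ is active, and consider a component of its star made of $j$ children. It fails to give $v$ an escape in two disjoint ways. Either none of its $j$ branches is tied and $v$ escapes in none of them, or at least one is tied and no terminal escapes in any of them. The total probability is

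$$\psi_j=X^j+A^j-S^j.\tag{3}$$

Let $n$ of the $r$ children of $v$ be active. When $u$ is active, let $J$ of them lie in the star component of $u$. Averaging over $q_r$, the activities and the star, define

$$\Gamma(y)=\langle y^J\rangle,\qquad \Psi(y)=\Big\langle H_2^{\,r-n}\,y^J\prod_{\mathcal K\not\ni u}\psi_{|\mathcal K|}\Big\rangle,\tag{4}$$

where $\mathcal K$ runs over star components. Let $\Phi_q=\langle H_2^{\,r-n}\prod_{\mathcal K}\psi_{|\mathcal K|}\rangle$ be the corresponding average for a star without $u$, and let $\Phi_p$ be the same with $p_k$ in place of $q_r$. Then

$$\begin{aligned}
H_1&=z\,\Phi_q,& H_2&=\Gamma(H_1),& A&=z\,\Psi(A),\\
S&=\bar a z\,\Psi(S),& X&=\bar a\,\Gamma(Y),& Y&=\bar a z\,\Psi(X),
\end{aligned}\tag{5}$$

and $H_0=z\,\Phi_p$.

To check these equations, note that whenever $v$ must not escape, it must be unmarked and the star components not containing $u$ must give it no escape. For the branch to be untied, the link $uv$ must be closed and the $J$ branches attached to $u$ must be untied. In those $J$ branches, $v$ is the upper terminal and the children are connected to $u$. Forbidding the escape of $u$, of $v$, or of both therefore gives $Y^J$, $X^J$ or $S^J$. If ties are allowed and neither terminal may escape, the factor is $A^J$. If $v$ is inactive, it is $H_1^J$.

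The relevant solution is obtained by iterating Eq. (5) from zero. Indeed, the $L$th iterate gives the same six probabilities when reaching a terminal of a branch $L$ generations below counts as escaping. These events increase to the required ones as $L\to\infty$.

The averages have closed forms. Let $C_j$ be the probability that an Erdős–Rényi graph on $j$ nodes is connected, and introduce the formal series

$$D(x)=\sum_{n\ge0}(1-c)^{-\binom n2}\frac{x^n}{n!},\qquad F(x)=\frac{D(Xx)\,D(Ax)}{D(Sx)}.$$

A given partition of $n$ nodes into components has probability $(1-c)^{\binom n2}\prod_{\mathcal K}C_{|\mathcal K|}(1-c)^{-\binom{|\mathcal K|}2}$. The exponential formula then gives $\log D(x)=\sum_{j\ge1}C_j(1-c)^{-\binom j2}x^j/j!$. Weighting components by $\psi_j$ turns $D$ into $F$, and the component of $u$ contributes $D'/D$. Hence

$$\begin{aligned}
\Phi_q&=\sum_{n\ge0}\phi^n g_1^{(n)}(\bar\phi H_2)\,(1-c)^{\binom n2}\,[x^n]F(x),\\
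\Psi(y)&=\sum_{n\ge0}\phi^n g_1^{(n)}(\bar\phi H_2)\,(1-c)^{\binom{n+1}2}\,[x^n]\,F(x)\frac{D'(yx)}{D(yx)}.
\end{aligned}\tag{6}$$

Replacing $g_1$ by $g_0$ gives $\Phi_p$. Replacing $H_2$ by $1$ and $F$ by $D$ in $\Psi$ gives $\Gamma$. The coefficients, with their prefactors, are polynomials in $c$, so $c=1$ is included.

For site percolation, $S=X=Y=0$ and $A=H_1$. The system reduces to

$$H_0=zg_0(\phi H_1+\bar\phi H_2),\quad H_1=zg_1(\phi H_1+\bar\phi H_2),\quad H_2=\Gamma(H_1).\tag{7}$$

At $f=1$ we have $\Gamma(y)=g_1(\bar\phi+\phi y)$, and we recover the equations of Ref. [9].

## IV. Percolation in STC random graphs with arbitrary $f$

We first locate the threshold for $b<\infty$. The probability $\xi$ that a branch with active terminals is tied is the unique solution in $(0,1]$ of

$$1-\xi=\bar a\,\Gamma(1-\xi).\tag{8}$$

Follow a backbone path through consecutive nodes $u,v,w$. The node $v$ has $r-1$ other children with probability $rq_r/b$. Write $u\sim w$ if $u$ and $w$ lie in the same star component, and let $J_u,J_w$ count the other children in their components. With $u$ and $w$ active, define

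$$\begin{gathered}
\kappa=\langle \mathbf 1_{u\sim w}\rangle,\qquad \pi_2=\langle \mathbf 1_{u\sim w}(1-\xi)^{J_u}\rangle,\\
\pi_0=\langle \mathbf 1_{u\not\sim w}(1-\xi)^{J_u+J_w}\rangle,\qquad \pi_0+\pi_1=\langle \mathbf 1_{u\not\sim w}(1-\xi)^{J_w}\rangle,
\end{gathered}\tag{9}$$

and $\pi_3=1-\pi_0-2\pi_1-\pi_2$. When $v$ is active, the star and the off-path branches produce the partitions $u|v|w$, $uv|w$, $uw|v$ and $uvw$ with probabilities $\pi_0,\pi_1,\pi_2,\pi_3$. With $w$ inactive, they connect $u$ to $v$ with probability $\eta=1-\langle(1-\xi)^{J_u}\rangle$.

Call a terminal of $(u,v)$ *reached* if it is connected to the root using only the link $uv$ and links outside the branch. There are five states with a reached terminal:

1. $u$ is reached and $v$ is inactive.
2. $v$ is reached and $u$ is inactive.
3. Both are reached.
4. Both are active and only $u$ is reached.
5. Both are active and only $v$ is reached.

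The state of $(v,w)$ follows from that of $(u,v)$, the partition above and the link $vw$. Summing over the choice of $w$ gives the transfer matrix

$$T=b\begin{pmatrix}
0&\phi\kappa&0&0&0\\
\bar\phi&0&\phi-d_2&d_2&0\\
\bar\phi&0&\phi-d_3&d_3&0\\
\bar\phi\eta&0&\phi[\pi_3+a(\pi_1+\pi_2)]&\phi\bar a\pi_1&\phi\bar a\pi_2\\
\bar\phi&0&\phi-d_5&d_5&0
\end{pmatrix},\tag{10}$$

with $d_2=\phi\bar a(1-\eta)$, $d_3=\phi\bar a(\pi_0+\pi_1)$ and $d_5=\phi\bar a(\pi_0+\pi_1+\pi_2)$.

We prove in the SM that $P^\infty>0$ exactly when the spectral radius $\rho$ of $T$ exceeds one. The site and bond thresholds both lie strictly between $0$ and $1$. The bond threshold involves only states 3, 4 and 5. The site threshold solves

$$b\phi_c+b^2\phi_c(1-\phi_c)\,\kappa(\phi_c,f)=1,\tag{11}$$

which is the formula of Ref. [9] when $\kappa=1$. For example, a 3-regular backbone has $b=2$ and $\kappa=f+\phi f^2(1-f)$.

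We turn to the critical behaviour. Fix $f>0$ and one of $\phi,a$. Let the other, $\lambda$, cross the threshold at $\lambda_c\in(0,1)$, and put $t=\lambda-\lambda_c$ and $t_\pm=\max(\pm t,0)$. For small $t$ and $h$, the quantity $m=1-H_0(1-h)$ obeys the equation of state

$$\omega(m)+t_-m\;\asymp\;h+t_+m,\qquad \omega(m)=g_1(1-m)-1+bm.\tag{12}$$

This holds for *every* degree distribution with $1<b<\infty$. The function $\omega$ belongs to the backbone alone, and $f$ affects only $\lambda_c$ and the constants.

For power laws with $\gamma_d>3$ and $\gamma_d\neq4$, set $\delta=\min(2,\gamma_d-2)$. Then

$$P^\infty\asymp t_+^{1/(\delta-1)},\qquad \langle s\rangle\asymp|t|^{-1},\qquad \Pr(|\mathcal C|\ge s)\big|_{t=0}\asymp s^{-1/\delta}.\tag{13}$$

At $\gamma_d=4$, $P^\infty\asymp t/\log(1/t)$ for $t>0$. We define $\sigma$ through the value $h\asymp|t|^{1/\sigma}$ at which the marks begin to dominate over the distance from threshold. This gives $\sigma=1-1/\delta$.

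Finally, let $2<\gamma_d<3$, so that $b=\infty$, and put $\theta=\gamma_d-2$. A single formula now describes the whole parameter space:

$$\frac{P^\infty}{\phi}\;\asymp\;(\phi a)^{1/(1-\theta)}+\min\Big\{(\phi fa)^{\theta},\ \phi^{\theta/(1-\theta^2)}\Big\}.\tag{14}$$

The constants depend only on $p_k$, and not on $\phi$, $a$ or $f$. The case $f=0$ is the treelike result, and $f=a=1$ is that of Refs. [9,10].

For bond percolation with fixed $f>0$ and $a\to0$, we obtain

$$P^\infty\asymp a^\theta,\qquad \langle s\rangle-1\asymp a^\theta\log(1/a)+a^{(1-\theta)(2+3\theta)}.\tag{15}$$

The last term dominates exactly when $\theta>\sqrt{2/3}$. Table I collects the exponents, defined by $P^\infty/\phi\asymp t^\beta$ and $\langle s\rangle-1\asymp|t|^{-\gamma}$.

**Table I.** Exponents for every $f\in(0,1]$, with $\theta=\widetilde\gamma_d-1$. In the last row, $\langle s\rangle-1$ carries a logarithm when $\theta\le\sqrt{2/3}$.

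| degree exponent | dilution | threshold | $\beta$ | $\gamma$ | $\sigma$ | $\beta_{\rm hMF}$ |
|---|---|---|---|---|---|---|
| $\widetilde\gamma_d>4$ | any | $>0$ | $1$ | $1$ | $\frac12$ | $1$ |
| $3<\widetilde\gamma_d<4$ | any | $>0$ | $1$ | $1$ | $\frac12$ | $\frac1{\widetilde\gamma_d-3}$ |
| $2<\widetilde\gamma_d<3$ | any | $>0$ | $\frac1{\widetilde\gamma_d-2}$ | $1$ | $\frac{\widetilde\gamma_d-2}{\widetilde\gamma_d-1}$ | $\frac1{3-\widetilde\gamma_d}$ |
| $1<\widetilde\gamma_d<2$ | site | $0$ | $\frac{\theta}{1-\theta^2}$ | $-\frac{\theta}{1+\theta}$ | $\frac{1-\theta^2}{\theta^2}$ | n.a. |
| $1<\widetilde\gamma_d<2$ | bond | $0$ | $\theta$ | $-\min\{\theta,(1-\theta)(2+3\theta)\}$ | not derived | n.a. |

## V. Comparison with heterogeneous mean-field theory

The hMF prediction is the behaviour of a treelike graph with the degree distribution of Eq. (1). Its exponents jump as soon as $f$ becomes positive, because the degree exponent drops from $\gamma_d$ to $\gamma_d-1$. For $\widetilde\gamma_d>2$ the true exponents do not move.

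The disagreement found in Ref. [9] for $2<\widetilde\gamma_d<4$ is therefore present at arbitrarily weak closure, and in bond percolation too. For $2<\widetilde\gamma_d<3$, hMF predicts a vanishing threshold, while the true site and bond thresholds are positive for every $f$.

For $\widetilde\gamma_d<2$, a further property of treelike graphs fails. On those graphs $P^\infty/\phi$ depends only on the product $\phi a$. The known difference between site and bond exponents at zero threshold [16] thus disappears on dividing by $\phi$. Here it remains, with $\beta_{\rm site}/\beta_{\rm bond}=1/(1-\theta^2)$. Moreover $\beta_{\rm bond}<1$, whereas every hMF class has $\beta\ge1$.

Equation (14) also describes the crossover from the treelike graph. In site percolation with small $f$, lowering $\phi$ produces three consecutive power laws, with exponents $1/(1-\theta)$, $\theta$ and $\theta/(1-\theta^2)$.

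## VI. Discussion

The two regimes have simple origins. When $b$ is finite, the cluster is a branching process with finitely many types. A node with $r$ children contributes at most $r$ offspring, and a finite fraction of $r$ with positive probability. Loops then change the threshold but not the order of the nonlinearity.

When $b$ is infinite, the bottleneck depends on the dilution. Site dilution makes active hubs scarce. Under bond dilution all hubs are active, and what is scarce is a supercritical star, which needs $r\gtrsim1/c$. A node adjoins one with probability of order $c^\theta$. Each of its roughly $1/c$ members escapes with probability of order $c^{\theta^2}\gg c$, so joining the giant component of that star is enough. The anomalous term in Eq. (15) comes from barely supercritical stars whose giant component fails to escape.

In conclusion, we have solved site–bond percolation on STC graphs for every closure probability. The fully closed model is representative of all sparse cases, while link dilution reveals a new class in the non-sparse ones. Our statements concern the infinite-size limit, and the asymptotics hold up to constant factors. We have not derived finite-size scaling, the exponents at $\gamma_d=3$, or $\sigma$ in the last row of Table I.

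---

# Supplementary Material

## S1. General formalism

In Secs. S1 and S2 we take $1<b<\infty$ and $f>0$. The varied parameter $\lambda$ lies in a compact subset of $(0,1)$, on which all constants are uniform. Note that $c<1$ whenever $a<1$.

### A. The cluster as a branching process

The individuals are the backbone links $(u,v)$ with at least one end in $\mathcal C$. They are infinite in number exactly when $\mathcal C$ is infinite. There are six types:

- type $*$: the branch is tied;
- types I and II: $v$, respectively $u$, is inactive;
- types III, IV and V: both ends are active, the branch is untied, and $\mathcal C$ contains only $u$, only $v$, or both.

Types I and II occur only if $\phi<1$, and types III–V only if $a<1$. We discard those that do not occur.

Reveal everything outside the branches of generation $n$, together with the activities of their terminals and whether each is tied. This determines all types up to generation $n$. The branches remain independent, each conditioned only on its activities and its tie. Inside a branch, $\mathcal C$ is the union of the clusters of those terminals that belong to $\mathcal C$. The individuals therefore form a multitype Galton–Watson process. Let $M$ be its mean matrix.

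The transitions

$$*\to*,\qquad *\to{\rm I}\to{\rm II}\to*,\qquad *\to{\rm III}\to{\rm IV}\to*,\qquad *\to{\rm V}\to*$$

have probabilities bounded below. Each is realized by fixing some $r\ge1$ with $q_r>0$ and prescribing the link $uv$, the star, and the activity and tie of one child $w$. For example, ${\rm III}\to{\rm IV}$ occurs when $uv$ is closed, $uw$ is the only open link of the star, and $(v,w)$ is untied. Thus $M$ is primitive, and the components of its Perron vectors are comparable.

A path from the root meets $u$ or $v$ before it uses a link of their branch. Hence $(u,v)$ is an individual exactly when it is in one of the five states of $T$. The expected size of generation $n$ can therefore be computed with either $M^{n-1}$ or $T^{n-1}$.

The states that occur communicate through $3\to3$, $3\to1\to2\to3$ and $3\to4\to5\to3$. The others can be deleted successively as zero columns. So $M$ and $T$ have the same spectral radius $\rho$, and $P^\infty>0$ if and only if $\rho>1$ [17].

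### B. The spectral radius crosses one linearly

We show that

$$\rho(\lambda')-\rho(\lambda)\asymp\lambda'-\lambda\qquad(\lambda'>\lambda).\tag{S1}$$

*Upper bound.* The quantities $\kappa,\eta,\pi_i$ and $\Gamma(1-\xi)$ are averages over $r$ of probabilities of connection patterns among two or three terminals. For fixed $r$ they depend on $O(r^2)$ independent binary variables, with parameters $\phi,c,\xi$.

A variable can be pivotal only if some pair of terminals has fewer than two common neighbours among the remaining active children, where a tie counts as a link to $v$. This has probability $O(re^{-\varepsilon r})$ for some $\varepsilon>0$. By Russo's formula [18], the derivatives in $\phi,c,\xi$ are bounded uniformly in $r$.

The function $\Xi(x)=1-\bar a\,\Gamma(1-x)$ is concave, with $\Xi(0)=a>0$. It therefore has a unique fixed point $\xi$, and $\Xi'(\xi)\le1-a/\xi\le1-a$. By concavity, the increment of $\xi$ obeys

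$$\Delta\xi\le\mathrm{const}\,(\lambda'-\lambda)+(1-a)\Delta\xi.$$

So $\xi$ and $T$ are Lipschitz in $\lambda$, and so is the simple eigenvalue $\rho$.

*Lower bound.* Order the status of a terminal as inactive $<$ active but unreached $<$ reached, and order states componentwise. The next state increases with the present state, the activities, the links and the ties. Hence $T$ preserves nonnegative increasing vectors, extended by zero to states with no reached terminal. In particular, the Perron vector $\mathbf y=\lim_n\rho^{-n}T^n\mathbf 1$ of $T(\lambda)$ is increasing. The monotone coupling then gives $T(\lambda')\mathbf y\ge\rho(\lambda)\mathbf y$.

This inequality has an excess $\gtrsim\lambda'-\lambda$ in row 1 if $\phi<1$, and in row 4 if $\phi=1$. To see this, fix $r$ and consider the following event.

- If $\lambda=\phi$: the link $uw$ is open and $w$ becomes active between $\lambda$ and $\lambda'$.
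- If $\lambda=a$: the node $w$ is active, $uw$ opens between $\lambda$ and $\lambda'$, and all other links of the star stay closed.

In either case the next state acquires a reached terminal where it had none. Multiplying by the left Perron vector of $T(\lambda')$ proves Eq. (S1).

As $\phi\to0$ or $a\to0$, $T$ tends to a nilpotent matrix, while $\rho\to b>1$ as $\phi,a\to1$. The site and bond thresholds are thus unique and lie in $(0,1)$.

## S2. Critical exponents for a finite branching factor

### A. The exponents $\beta$, $\delta$ and $\sigma$

Call an individual *successful* if its progeny, itself included, is infinite or contains a link whose lower end is a marked node of $\mathcal C$. Let $m_i$ be the success probability of type $i$, and let $\hat m=\max_im_i$. The transitions listed in Sec. S1 A give $m_i\asymp\hat m$.

Let $N$ be the number of successful children. Put $e_i=1$ if the lower end of type $i$ lies in $\mathcal C$, and $e_i=0$ otherwise. Then

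$$m_i=\Pr\nolimits_i(N\ge1)+he_i\Pr\nolimits_i(N=0),\qquad \Pr\nolimits_i(N\ge1)=\sum_jM_{ij}m_j-\langle(N-1)_+\rangle_i.$$

Multiplying by the normalized left Perron vector $\ell$ of $M$, we get

$$\sum_i\ell_i\langle(N-1)_+\rangle_i=(\rho-1)\sum_i\ell_im_i+h\sum_i\ell_ie_i\Pr\nolimits_i(N=0).\tag{S2}$$

Two comparisons control $N$.

(i) For every type, the conditional law of $r$ is at most a constant times $q_r$. Given $r$, the variable $N$ is stochastically smaller than ${\rm Bin}(r,\hat m)$.

(ii) For type $*$, the link $uv$ is open with probability at least $a$. In that case the rest of the branch is unconditioned, and $N$ dominates ${\rm Bin}(r,\phi\xi m_*)$.

The average of $({\rm Bin}(r,x)-1)_+$ over $q_r$ is $\omega(x)$. By (i), (ii) and Eq. (A2), the left side of Eq. (S2) is $\asymp\omega(\hat m)$.

Equations (S1) and (S2) first give $\omega(\hat m)\lesssim|t|+h$, so $\hat m\to0$ as $t,h\to0$. The last sum in Eq. (S2) is then $\asymp1$. At the root,

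$$(1-p_0)\phi\xi m_*\le m\le h+\langle k\rangle\hat m,$$

and $m_*\ge h$, so $m\asymp\hat m$. This proves Eq. (12).

When $\omega(m)\asymp m^\delta$, its solution is

$$m\asymp t^{1/(\delta-1)}+h^{1/\delta}\quad(t\ge0),\qquad m\asymp\min\{h/|t|,\,h^{1/\delta}\}\quad(t<0).$$

This gives $\beta=1/(\delta-1)$ and $1/\sigma=\delta/(\delta-1)$. The logarithm at $\gamma_d=4$ follows from Eq. (A3).

At $t=0$, taking $h=1/s$ gives $\Pr(|\mathcal C|\ge s)\lesssim s^{-1/\delta}$. Consequently

$$h^{1/\delta}\asymp m\le h\langle\min(|\mathcal C|,s)\rangle+\Pr(|\mathcal C|\ge s)\lesssim hs^{1-1/\delta}+\Pr(|\mathcal C|\ge s).$$

Taking $h=\varepsilon/s$ with a small constant $\varepsilon$ gives the matching lower bound.

### B. The exponent $\gamma$

Set $h=0$. Let $\chi_i$ be the expected number of lower ends in $\mathcal C$ among the progeny of type $i$, counted only when the progeny is finite. Let $W_{ij}=\partial\Pr_i(N\ge1)/\partial m_j$. Summing over generations,

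$$\chi=\sum_{n\ge0}W^n\mathbf x,\qquad x_i=e_i(1-m_i).$$

Near the threshold, $W\le M$, and the entries of $W$ along the listed transitions are bounded below. Multiplying by its left Perron vector gives $\chi_*\asymp\max_i\chi_i\asymp[1-\rho(W)]^{-1}$, provided $\rho(W)<1$.

The root has at most $\langle k\rangle$ offspring on average, and has one of type $*$ with probability bounded below. Hence $\langle s\rangle\asymp\chi_*$.

For $t<0$ we have $W=M$, so $1-\rho(W)\asymp|t|$. For $t>0$ we have $\sum_jW_{ij}m_j=\Pr_i(N=1)$, and therefore

$$m_i-\sum_jW_{ij}m_j=\Pr\nolimits_i(N\ge2).$$

Multiply by the left Perron vector of $W$ and apply (i) and (ii). This yields $1-\rho(W)\asymp\omega_2(m)/m$, where $\omega_2(x)=\Pr({\rm Bin}(r,x)\ge2)$. By Eqs. (A3) and (12), this is $\asymp\omega(m)/m\asymp t$. So $\gamma=1$ on both sides.

## S3. Critical exponents for an infinite branching factor

Here $0<\theta<1$, and we use Eq. (A1) throughout.

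### A. The exponent $\beta$

Set $h=0$. Let $\mu$ be the probability that an active upper terminal escapes, averaged over the activity of the lower one. Clearly $P^\infty/\phi\ge(1-p_0)\mu$.

*A bound on $\Gamma$.* Uniformly in all parameters,

$$[\phi\min(c,x)]^\theta\lesssim1-\Gamma(1-x)\lesssim(\phi x)^\theta.\tag{S3}$$

The upper bound follows from $J\le n$. For the lower bound, let $y=\min(c,x)$ and $r\ge16/(\phi y)$, an event of probability $\gtrsim(\phi y)^\theta$. By Chebyshev's inequality, the star has $n'\ge8/y$ nodes with probability at least $3/4$.

If all its components are smaller than $n'/2$, some union of them has size in $[n'/4,n'/2)$. No link leaves this set, so the probability is at most $2^{n'}e^{-3cn'^2/16}\le1/2$. By symmetry, $u$ lies in a component of size at least $n'/2$ with probability at least $1/4$. In that case $J\ge n'/4\ge2/x$, and $1-(1-x)^J\ge1-e^{-2}$.

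*Lower bounds on $\mu$.* Keeping only backbone links gives an escape probability

$$\mu_0=\phi a\,[1-g_1(1-\mu_0)].$$

It is positive because $b=\infty$, so $\mu_0\asymp(\phi a)^{1/(1-\theta)}$.

Keeping only closure links, the cluster stays on generations of one parity. It is then a single-type branching process, with

$$\mu_1=1-\Gamma(1-\nu_1),\qquad \nu_1=1-g_1(1-\mu_1).$$

For $c>0$ its mean offspring is infinite, so $\mu_1>0$. Equation (S3) gives $\mu_1\gtrsim[\phi\min(c,\mu_1^\theta)]^\theta$. Thus $\mu_1\gtrsim\min\{(\phi c)^\theta,\phi^{\theta/(1-\theta^2)}\}$.

*First upper bound.* By monotonicity we may take $a=c=1$, the case of Refs. [9,10]. With $m_j=1-H_j(1)$, Eq. (7) gives $m_2\lesssim(\phi m_1)^\theta$ and $m_1\lesssim(\phi m_1)^{\theta^2}$. Therefore

$$P^\infty/\phi\le\langle k\rangle(\phi m_1+m_2)\lesssim\phi^{\theta/(1-\theta^2)}.\tag{S4}$$

*Second upper bound.* Let $\nu$ be the escape probability of the lower terminal when both terminals are active. Escape and tie are increasing events in the child numbers, activities and links. Harris's inequality [18] therefore gives $\mu\ge\phi\xi\nu$.

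Suppose that an active node $v$ with $r$ children escapes without using its parent. Then one of two things happens:

- $v$ escapes in one of its child branches;
- two distinct active children are connected in the star, the branch of the first is tied, and the second escapes in its own branch.

For $r\le1/(2\phi c)$, counting paths shows that two given active nodes of the star are connected with probability at most $c\sum_{l\ge0}(r\phi c)^l\le2c$. The escape probability of $v$ is then at most

$$r\mu+2cr^2\phi^2\xi\nu\le2r\mu.\tag{S5}$$

Bounding it by one for larger $r$, its average over $q_r$ is $\lesssim\mu^\theta+(\phi c)^\theta$. Averaging over $p_k$ instead gives $P^\infty/\phi\lesssim\mu+(\phi c)^{1+\theta}$.

The upper terminal $u$ can escape only if $J\ge1$, or if $v$ is active, $uv$ is open and $v$ escapes without $u$. Since $\Pr(J\ge1)\lesssim(\phi c)^\theta$, we get $\mu\lesssim(\phi c)^\theta+\phi a\mu^\theta$. Hence

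$$\mu\lesssim(\phi c)^\theta+(\phi a)^{1/(1-\theta)},\qquad P^\infty/\phi\lesssim(\phi c)^\theta+(\phi a)^{1/(1-\theta)}.\tag{S6}$$

The smaller of the bounds (S4) and (S6) matches the lower bounds, which proves Eq. (14).

### B. The exponents $\sigma$ and $\gamma$ for site percolation

Fix $f>0$ and $a=1$, and let $\phi\to0$. Put $m_j=1-H_j(1-h)$. Equation (S3) becomes $1-\Gamma(1-x)\asymp(\phi x)^\theta$. Equation (7) then gives $m_1\asymp h+(\phi m_1)^{\theta^2}$, and so

$$m_1\asymp h+\phi^{\theta^2/(1-\theta^2)},\qquad 1-H_0-h\asymp m_2\asymp(\phi m_1)^\theta.$$

The crossover in $h$ gives $1/\sigma=\theta^2/(1-\theta^2)$.

At $h=0$ we have $\mu=\phi m_1+\bar\phi m_2$. Put $V=\phi+\bar\phi\,\Gamma'(1-m_1)$. Differentiating Eq. (7),

$$\langle s\rangle-1=\frac{g_0'(1-\mu)}{g_0(1-\mu)}\,\frac{V\,(1-m_1)}{1-Vg_1'(1-\mu)}.$$

Convexity of $\Gamma$ gives $\Gamma'(1-m_1)\le m_2/m_1$, and hence $V\le\mu/m_1$. It follows that

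$$Vg_1'(1-\mu)\le\frac{\Pr({\rm Bin}(r,\mu)=1)}{\Pr({\rm Bin}(r,\mu)\ge1)}.$$

This ratio stays away from one, because $\Pr({\rm Bin}(r,\mu)\ge2)\gtrsim\Pr(r\ge2/\mu)\gtrsim\mu^\theta$.

Conversely, $\Gamma'(1-m_1)$ is at least the slope of the chord between $1-Bm_1$ and $1-m_1$. For a large constant $B$, Eq. (S3) shows that this slope is $\gtrsim m_2/m_1$. Thus $\langle s\rangle-1\asymp\phi+m_2/m_1\asymp\phi^{\theta/(1+\theta)}$.

### C. The exponent $\gamma$ for bond percolation

Fix $f>0$ and $\phi=1$, and let $a\to0$. Then $a\asymp c$, and Sec. S3 A gives $\mu\asymp c^\theta$. Also $\xi\le a+\Pr(J\ge1)\lesssim\mu$. By Eq. (S5),

$$1-g_1(1-\mu)\le1-Y(1)\lesssim\xi+\mu^\theta+c^\theta,$$

so $1-Y(1)\asymp c^{\theta^2}$. We first evaluate $L=\Gamma'(Y(1))$ and then show that $\langle s\rangle-1\asymp L$.

*Evaluation of $L$.* In the sum

$$L=\sum_{s\ge2}(s-1)\,Y(1)^{s-2}\Pr(J=s-1),$$

the terms with $s>c^{-\theta^2}\log^2(1/c)$ contribute less than any power of $c$. We may therefore assume that $sc\to0$ uniformly. With $\varrho=1-(1-c)^s\asymp sc$,

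$$\Pr(J=s-1)=C_s\sum_rq_r\binom r{s-1}(1-c)^{s(r-s+1)}=C_s\,\varrho^{-s}\langle q_R\rangle,\tag{S7}$$

where $R+1$ is a sum of $s$ independent geometric variables of mean $1/\varrho$.

We claim that $\langle q_R\rangle\asymp c^{1+\theta}$. The lower bound follows from Markov's inequality for $R$, together with $R\to\infty$ in probability. For the upper bound, $R+1$ dominates a gamma variable of shape $s$ divided by $-s\log(1-c)$. That gamma variable has a moment of order $-1-\theta$ which is $O(s^{-1-\theta})$, since $s\ge2>1+\theta$.

For $C_s$ we use two results of van der Hofstad and Spencer [19, Theorems 1.1 and 1.2]. Place $s-1$ balls independently in bins $i=1,\dots,s$, with probabilities proportional to $(1-c)^i$. Let $\mathcal T(s,c)$ be the probability that, for every $j<s$, the first $j$ bins hold at least $j$ balls. They prove that

$$C_s=\varrho^{\,s-1}\mathcal T,\qquad\text{and}\qquad \mathcal T\sim(sc)^2/2\quad\text{when }s^{-3/2}\ll c\ll s^{-1}.$$

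In particular, there is a constant $B$ such that $\mathcal T\asymp(sc)^2$ whenever $c\ge Bs^{-3/2}$ and $sc$ is small.

Raising $c$ moves the balls to the left, so $\mathcal T$ increases with $c$. Cayley's formula gives $\mathcal T(s,0)=1/s$. For $c<Bs^{-3/2}$ we thus have $1/s\le\mathcal T(s,c)\le\mathcal T(s,Bs^{-3/2})\lesssim1/s$, the case of bounded $s$ being trivial. Hence $\mathcal T\asymp s^{-1}+(sc)^2$ throughout.

Equation (S7) now gives $\Pr(J=s-1)\asymp c^\theta(s^{-2}+sc^2)$. Summing over $s$,

$$L\asymp c^\theta\big[\log(1/c)+c^{2-3\theta^2}\big].\tag{S8}$$

In particular, $\mu\lesssim L$ and $L\mu^{\theta-1}\to0$.

*Comparison of $\langle s\rangle-1$ with $L$.* Put $Z=A-S$ and $U=X+Z$. The functions $A,S,X,Y,Z,U$ are power series in $z$ with nonnegative coefficients. We take $z<1$ close to one, so that their derivatives, denoted by primes, are finite. From their definitions,

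$$Z\le\xi\lesssim\mu,\qquad X,A\le U,\qquad \tfrac12\le U\le1-\mu,\qquad \psi_j\le U^j.$$

Differentiating Eq. (3),

$$\psi_j'\le jU^{j-1}U'+j(j-1)U^{j-2}ZA'.$$

Similarly, $A^J-S^J\le JU^{J-1}Z$, and its derivative is at most $JU^{J-1}Z'+J(J-1)U^{J-2}ZA'$.

Let $\Delta$ count the ordered pairs of distinct children in the same star component. Let $\langle\cdot\rangle_\mu$ denote an average with the extra factor $e^{-\mu r}$. We differentiate Eq. (5) and its consequence $Z=aA+\bar az[\Psi(A)-\Psi(S)]$. The bounds above give

$$\begin{aligned}
A'&\lesssim1+\langle J\rangle_\mu A'+\langle r\rangle_\mu U'+\langle\Delta\rangle_\mu ZA',\\
Y'&\lesssim1+\langle r\rangle_\mu U'+\langle\Delta\rangle_\mu ZA',\\
Z'&\lesssim aA'+\langle J\rangle_\mu(Z+Z')+\langle\Delta\rangle_\mu ZA'+\langle rJ\rangle_\mu ZU'+\langle r\Delta\rangle_\mu Z^2A'.
\end{aligned}$$

Values $r>1/(2c)$ contribute less than any power of $c$ to these averages. For smaller $r$, any two nodes of the star are connected with probability at most $2c$. With $\epsilon=c\mu^{\theta-2}\asymp c^{(1-\theta)^2}\to0$, Eq. (A1) gives

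$$\langle r\rangle_\mu\lesssim\mu^{\theta-1},\quad\langle J\rangle_\mu\lesssim\epsilon\mu,\quad\langle\Delta\rangle_\mu,\langle rJ\rangle_\mu\lesssim\epsilon,\quad\langle r\Delta\rangle_\mu\lesssim\epsilon/\mu.$$

It follows that $A',Y'\lesssim1+\mu^{\theta-1}U'$ and $Z'\lesssim\mu+\mu^\theta U'$. Since $X'=\bar a\,\Gamma'(Y)Y'\le LY'$, we obtain

$$U'\lesssim L+\mu+(L\mu^{\theta-1}+\mu^\theta)U'.$$

The bracket tends to zero, so $U'\lesssim L$ and $A'\lesssim1$. These bounds persist as $z\to1$.

At the root, $H_0'(1)-H_0(1)=\langle(\prod_{\mathcal K}\psi_{|\mathcal K|})'\rangle$, averaged over $p_k$. The bound on $\psi_j'$ shows that this is $\lesssim\langle k\rangle U'+\epsilon\mu ZA'\lesssim L$.

For the reverse inequality, keep only roots with one fixed degree $k\ge1$ and a star with no open links. They contribute $\gtrsim U'\ge X'=\bar aLY'\gtrsim L$, because $Y'(1)\ge Y(1)\to1$. As $H_0(1)\to1$, we conclude that $\langle s\rangle-1\asymp L$. Equation (S8) then gives Eq. (15).

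## Appendix: Estimates for power-law distributions

Let $q_r\asymp r^{-1-\theta}$ for large $r$, with $\theta=\gamma_d-2$. For $0<\theta<1$ and $0<x\le1$, comparing sums with integrals gives

$$\begin{gathered}
\Pr(r\ge1/x)\asymp\langle\min(1,rx)\rangle\asymp1-g_1(1-x)\asymp x^\theta,\\
\langle r^je^{-rx}\rangle\lesssim x^{\theta-j}\quad(j\ge1).
\end{gathered}\tag{A1}$$

For any distribution with $b<\infty$,

$$\omega(x)=\int_0^x(x-y)\,g_1''(1-y)\,dy,\qquad\omega_2(x)=\int_0^xy\,g_1''(1-y)\,dy.$$

Since $g_1''(1-y)$ decreases with $y$,

$$\omega(\varepsilon x)\ge\varepsilon^2\omega(x),\qquad\omega_2(\varepsilon x)\ge\varepsilon^2\omega_2(x)\qquad(0<\varepsilon\le1).\tag{A2}$$

For power laws, $g_1''(1-y)$ is of order $y^{\theta-2}$, $\log(1/y)$ or $1$ according as $\theta<2$, $\theta=2$ or $\theta>2$. Hence, for small $x$,

$$\omega(x)\asymp\omega_2(x)\asymp\begin{cases}x^{\gamma_d-2},&3<\gamma_d<4,\\ x^2\log(1/x),&\gamma_d=4,\\ x^2,&\gamma_d>4.\end{cases}\tag{A3}$$
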